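\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title{A short proof of the homotopy comparison for definably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Berarducci, Mamino and Otero proved that a definably compact group $G$ and the compact Lie group $L=G/G^{00}$ have isomorphic homotopy groups. We give a short proof, by constructing a definable homotopy equivalence between $G$ and the group of points of $L$ in the underlying real closed field. The construction is the same for all $G$. It uses the basic properties of generic sets and does not assume compact domination.
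\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a definably compact group in a saturated o-minimal expansion of a real closed field $M$. Dividing $G$ by its smallest type-definable subgroup of bounded index gives a compact Lie group $L=G/G^{00}$ \cite{BOPP}, of the same dimension as $G$ \cite{HPP}. Berarducci, Mamino and Otero \cite[theorem 3.7]{BMO} showed that
\[\pi_n(G)\cong\pi_n(G/G^{00})\quad\text{for all } n, \tag{1}\]
with o-minimal homotopy groups on the left and classical ones on the right. Their proof goes by cases. The abelian case rests on the finite generation of the homotopy groups of $H$-spaces, the semisimple case on structure theory, and the case $n=1$ on the cohomological comparison of \cite{B}. To assemble the cases they prove that definable fibre bundles are definable fibrations. Later Achille and Berarducci \cite{AB} gave a uniform proof, which also yields a version of (1) over every open subset of $L$. They develop a Vietoris--Smale theorem comparing definable maps into $G$ with continuous maps into $L$. To apply it they need to know that
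\[G^{00}\text{ is a decreasing intersection of definably contractible sets.} \tag{2}\]
This was deduced in \cite{B} from compact domination, a theorem proved in \cite{HP,HPP2}, and again by Simon through the theory of smooth Keisler measures (see \cite{S} and the introduction of \cite{AB}).

The proof given here also passes through (2), and shortens what comes before it and what comes after. In section 2 we obtain (2) directly from cell decomposition and the basic properties of generic sets, without measures. In section 3 we avoid comparing maps that live in different categories. We regard $L$ as a real algebraic group and consider the two homomorphisms
\[G\longrightarrow L\overset{\st}{\longleftarrow}L(M),\]
where $\st$ is the standard part. Both domains are definably compact groups, and both kernels have property (2). A single induction on skeleta therefore gives definable maps $f\colon G\to L(M)$ and $g\colon L(M)\to G$ which almost commute with the two homomorphisms. Then $x^{-1}g(f(x))$ stays in a contractible set, and the group law provides a formula for a homotopy from $g\circ f$ to the identity. By symmetry,
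\[G\text{ is definably homotopy equivalent to }L(M). \tag{3}\]
This gives (1) for all $n$ at once, since the homotopy groups of a real semialgebraic set do not change on passing to $M$ \cite{BO}.

Apart from textbook material we use three results: that $G/G^{00}$ is a Lie group, that $G$ has finitely satisfiable generics, and the transfer theorem for semialgebraic sets just mentioned. They are stated as facts \ref{lie}, \ref{fsg} and \ref{transfer}. They are substantial theorems, but the proof in \cite{BMO} already relies on each of them.

Statement (3) is known: it follows from the work of Baro \cite{Ba} and of Berarducci and Mamino \cite{BM}, both of which use \cite{BMO}. Several of our steps also have precedents. Lemma \ref{uniform} is the o-minimal case of distal cell decomposition (see \cite[section 2]{CGS}), and we include a short proof. The way we use it is a measure-free counterpart of the strong Erd\H{o}s--Hajnal argument in \cite{CS}, and is guided by Simon's route to compact domination. The passage from proposition \ref{coset} to theorem \ref{contractible} is Berarducci's \cite[theorem 2.2]{B}. Constructing approximate maps in both directions is a classical device, which Petersen \cite{Pe} used for locally contractible metric spaces at small Gromov--Hausdorff distance.

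\subsection{Notations}
Throughout, $\M$ is a sufficiently saturated o-minimal expansion of a real closed field $M$, and {\em small} means of cardinality less than the degree of saturation. By saturation we may fix an embedding of ordered fields $\R\subset M$. Definable sets may involve parameters, and \cite{vdD} is our reference for cell decomposition and triangulation. We write $I$ for $[0,1]\subset M$. A {\em contraction} of a definable set $C$ is a definable continuous map $\gamma\colon C\times I\to C$ such that $\gamma(-,0)$ is the identity and $\gamma(-,1)$ is constant. A set is {\em definably contractible} if it is definable and has a contraction. Every cell is so, being definably homeomorphic to some $M^k$.

A definable group has identity $e$ and carries its manifold topology \cite{P88}. By \cite[chapter 10, theorem 1.8]{vdD} we may assume that this topology is induced by the ambient space $M^m$. The group is then definably compact if and only if it is closed and bounded. Homotopy groups of groups are based at the identity.

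\section{Generic sets and cells}

{\em In this section $G$ is a definably compact group.} A definable subset of $G$ is {\em generic} if finitely many of its left translates cover $G$.

\begin{fact}\label{lie}
$G$ has a smallest type-definable subgroup of bounded index, $G^{00}$, which is normal and open. The quotient $G/G^{00}$ is a compact Lie group in the logic topology, whose closed sets are those with type-definable preimage.
\end{fact}
\begin{proof}
See \cite{BOPP}, and \cite[lemma 3.2]{P04} for openness.
\end{proof}

\begin{fact}\label{fsg}
The generic subsets of $G$ have the following properties.
\begin{enumerate}
\item[(i)] If a finite union of definable sets is generic, then one of them is generic.
\item[(ii)] There is a small set $S\subset G$ which meets every generic set.
\item[(iii)] If $W$ is generic, then $G^{00}\subset WW^{-1}$.
\end{enumerate}
\end{fact}
\begin{proof}
By \cite[theorem 8.1]{HPP}, $G$ has finitely satisfiable generics, so (i) and (ii) hold by \cite[proposition 4.2]{HPP}. By (i), a generic set $W$ belongs to a global generic type. Hence, by \cite[corollary 4.3(iii)]{HPP}, $W\mathbin{\triangle}hW$ is not generic for $h\in G^{00}$. In particular $W$ meets $hW$, which gives (iii).
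\end{proof}

Our aim is the following form of (2).

\begin{theorem}\label{contractible}
For every definable set $X$ with $G^{00}\subset X\subset G$ there is a definably contractible set $C$ with $G^{00}\subset C\subset XX^{-1}$.
\end{theorem}

The point is to show that every generic set contains a product $AB^{-1}$ of two generic sets, and therefore a coset of $G^{00}$. The first lemma confines the candidates for $B$ to one definable family. The second then allows us to test the genericity of $A$ on a finite set chosen in advance.

\begin{lemma}\label{uniform}
Let $(Z_a)_a$ be a definable family of subsets of $M^m$. There is a definable family $\mathcal B$ such that, for every non-empty finite set $F$ of indices, $\bigcap_{a\in F}Z_a$ is a finite union of members of $\mathcal B$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Decompose $\{(a,x)\mid x\in Z_a\}$ into cells. Since intersections distribute over unions, it suffices to treat the family formed by the fibres of these cells over all $a$. So we may assume that each set
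\[Z_a(y)=\{t\in M\mid (y,t)\in Z_a\},\qquad y\in M^{m-1},\]
is convex. The intersection of finitely many convex subsets of $M$ equals the intersection of two of them, possibly equal: take one with the smallest upward closure and one with the smallest downward closure. Hence, putting $Y_{abc}=\{y\mid Z_a(y)\cap Z_b(y)\subset Z_c(y)\}$, we have
\[\bigcap_{c\in F}Z_c=\bigcup_{a,b\in F}\Bigl(Z_a\cap Z_b\cap\Bigl(\Bigl(\bigcap_{c\in F}Y_{abc}\Bigr)\times M\Bigr)\Bigr).\]
Let $\mathcal B'$ be given by the induction hypothesis for the family $(Y_{abc})_{a,b,c}$. The sets $Z_a\cap Z_b\cap(B'\times M)$, with $B'\in\mathcal B'$, form the required family.
\end{proof}

\begin{lemma}[cf.\ {\cite[remark 4.4]{HPP}}]\label{test}
Let $(Y_t)_{t\in T}$ be a definable family of subsets of $G$. There is a non-empty finite set $F\subset G$ such that every $Y_t$ containing $F$ is generic.
\end{lemma}
\begin{proof}
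Suppose not, and let $S$ be as in fact \ref{fsg}(ii). That $Y_t$ is not generic is expressed by countably many formulas in $t$, the $k$-th saying that no $k$ left translates of $Y_t$ cover $G$. So, by saturation, some non-generic $Y_t$ contains $S$. Its complement is generic by fact \ref{fsg}(i) and misses $S$, a contradiction.
\end{proof}

\begin{proposition}\label{coset}
Every generic set $X\subset G$ contains a coset $G^{00}u$.
\end{proposition}
\begin{proof}
Write $G=EX$ with $E$ finite. For $a\in G$ let $Z_a=\{x\in G\mid ax^{-1}\in X\}$. Apply lemma \ref{uniform} to these sets to get a family $(B_t)_t$, which we may take to consist of subsets of $G$. Put
\[A_t=\{a\in G\mid B_t\subset Z_a\},\quad\text{so that}\quad A_tB_t^{-1}\subset X.\]
Let $F$ be given by lemma \ref{test} for the family $(EA_t)_t$.

For all $x\in G$ and $a\in F$ we have $ax^{-1}\in EX$. So $G$ is the union of the finitely many sets
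\[\bigcap_{a\in F}Z_{\eta(a)^{-1}a},\qquad \eta\colon F\to E,\]
and each of them is a finite union of sets $B_t$. By fact \ref{fsg}(i), one of these $B_t$ is generic. For the corresponding $\eta$ we have $\eta(a)^{-1}a\in A_t$ for all $a\in F$, whence $F\subset EA_t$. Thus $EA_t$ is generic, and so is $A_t$.

Finitely many left translates of $B_t$ cover $A_t$. By fact \ref{fsg}(i) again, $W=A_t\cap uB_t$ is generic for some $u\in G$. Fact \ref{fsg}(iii) now gives
\[G^{00}u\subset WW^{-1}u\subset A_tB_t^{-1}\subset X.\qedhere\]
\end{proof}

\begin{proof}[Proof of theorem \ref{contractible}]
A small number of left translates of $X$ cover $G$, so $X$ is generic by saturation. Decompose $X$ into cells. One of them, say $D$, is generic, and so contains a coset $G^{00}u$. As $u\in X$, the set $C=Du^{-1}$ is as required.
\end{proof}

\section{Homotopy of definably compact groups}

Let $L$ be a compact Lie group. We realize it as a real algebraic subgroup of some orthogonal group $O(N,\R)$, as is always possible. The Euclidean distance between matrices gives a metric $d$ on $L$, invariant under left and right translations. Given a homomorphism $p\colon G\to L$ and a real number $r>0$, we write
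\[G_r=\{x\in G\mid d(p(x),e)<r\}.\]
These sets need not be definable. They satisfy $G_r^{-1}=G_r$ and $G_rG_s\subset G_{r+s}$. {\em All radii below are real numbers.}

\begin{definition}
A continuous surjective homomorphism $p\colon G\to L$, with $G$ a definably compact group, is {\em admissible} if for every $r>0$ there are $s>0$ and a definably contractible set $C$ such that $G_s\subset C\subset G_r$.
\end{definition}

The equations of $L$ define a definably compact group $L(M)\subset O(N,M)$. Taking the standard part of each entry gives a surjective homomorphism $\st\colon L(M)\to L$.

\begin{lemma}\label{examples}
The following homomorphisms are admissible:
\begin{enumerate}
\item[(i)] the projection $p\colon G\to L=G/G^{00}$, for $G$ definably compact;
\item[(ii)] the standard part map from $H=L(M)$ to $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both have open kernel, so they are continuous. Fix $r>0$.

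(i) The type-definable sets $G^{00}$ and $G\setminus G_{r/2}$ are disjoint, so by saturation there is a definable $X$ with $G^{00}\subset X\subset G_{r/2}$. Theorem \ref{contractible} gives a definably contractible $C$ with $G^{00}\subset C\subset G_r$. The type-definable sets $\{x\mid d(p(x),e)\le 1/k\}$ decrease to $G^{00}$, so by saturation one of them lies in $C$.

(ii) By the local conic structure of semialgebraic sets \cite[theorem 9.3.6]{BCR}, the set $D=\{y\in L\mid d(y,e)\le s\}$ is semialgebraically contractible for some positive $s<r$. By Tarski's transfer principle $D(M)$ is definably contractible, and $H_s\subset D(M)\subset H_r$.
\end{proof}

\begin{lemma}\label{approx}
Let $p\colon G\to L$ and $q\colon H\to L$ be admissible, and let $\varepsilon>0$ be real. There is a definable continuous map $f\colon G\to H$ such that $f(e)=e$ and $d(q(f(x)),p(x))<\varepsilon$ for all $x\in G$.
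\end{lemma}
\begin{proof}
Let $n=\dim G$. Using the admissibility of $q$, choose by downward induction radii $\varepsilon/2=r_{n+1}>r_n>\dots>r_0>0$ and definably contractible sets $C_n,\dots,C_0$ with
\[H_{2r_k}\subset C_k\subset H_{r_{k+1}}\qquad(0\le k\le n).\]

Since $p$ is admissible, there is a definable $X$ with $G_s\subset X\subset G_{r_0/2}$ for some $s>0$. As $L$ is compact and $p$ is onto, finitely many translates of $X$ cover $G$. Triangulate $G$ compatibly with these translates and with $\{e\}$. Since $G$ is closed and bounded, this identifies it with a finite closed simplicial complex having $e$ as a vertex. The image under $p$ of each open simplex has diameter at most $r_0$, and by continuity the same holds for its closure.

For each closed simplex $\sigma$ choose $h_\sigma\in H$ with $q(h_\sigma)\in p(\sigma)$, taking $h_{\{e\}}=e$. Let $D_\sigma=h_\sigma C_{\dim\sigma}$, a definably contractible set. If $\tau$ is a proper face of $\sigma$ and $k=\dim\sigma$, then $d(q(h_\sigma),q(h_\tau))\le r_0$ and $C_{\dim\tau}\subset H_{r_k}$. Hence $h_\sigma^{-1}D_\tau\subset H_{r_0+r_k}\subset C_k$, that is,
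\[D_\tau\subset D_\sigma. \tag{$\star$}\]

We define $f$ by induction on the skeleta, so that $f(\sigma)\subset D_\sigma$ for all $\sigma$. On a vertex $v$ put $f(v)=h_{\{v\}}$. If $f$ is defined on $\partial\sigma$, then $f(\partial\sigma)\subset D_\sigma$ by $(\star)$. Let $b$ be the barycentre of $\sigma$, let $\gamma$ be a contraction of $D_\sigma$, and set
\[f((1-t)x+tb)=\gamma(f(x),t)\qquad(x\in\partial\sigma,\ t\in I).\]
This is well defined because $\gamma(-,1)$ is constant. It is continuous because the surjection $\partial\sigma\times I\to\sigma$ has closed and bounded domain, and so takes closed definable sets to closed sets.

Finally, for $x\in\sigma$ we have
\[d(q(f(x)),p(x))\le d(q(f(x)),q(h_\sigma))+d(q(h_\sigma),p(x))<r_{n+1}+r_0<\varepsilon.\qedhere\]
\end{proof}

\begin{proposition}\label{equivalence}
If $p\colon G\to L$ and $q\colon H\to L$ are admissible, then the pointed sets $(G,e)$ and $(H,e)$ are definably homotopy equivalent.
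\end{proposition}
\begin{proof}
Choose $\varepsilon>0$ such that $G_{2\varepsilon}$ lies in a definably contractible set $C\subset G$, and $H_{2\varepsilon}$ lies in a definably contractible subset of $H$. Lemma \ref{approx}, applied in both directions, gives $f\colon G\to H$ and $g\colon H\to G$. We have $d(p(g(f(x))),p(x))<2\varepsilon$, so the definable continuous map $u(x)=x^{-1}g(f(x))$ takes its values in $C$. Moreover $u(e)=e$. If $\gamma$ is a contraction of $C$, then
\[(x,t)\longmapsto x\cdot\gamma(u(x),t)\cdot\gamma(e,t)^{-1}\]
is a definable homotopy from $g\circ f$ to the identity of $G$ which keeps $e$ fixed. The same argument applies to $f\circ g$.
\end{proof}

\begin{fact}\label{transfer}
Let $(P,v)$ be a pointed semialgebraic set defined without parameters. For every $n\ge1$, the o-minimal group $\pi_n(P(M),v)$ is isomorphic to the classical group $\pi_n(P(\R),v)$.
\end{fact}
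\begin{proof}
See \cite[section 4]{BO} (corollary 4.3 in the arXiv version).
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a definably compact group and let $L=G/G^{00}$. Then $(G,e)$ is definably homotopy equivalent to $(L(M),e)$, and $\pi_n(G)\cong\pi_n(G/G^{00})$ for all $n$.
\end{theorem}
\begin{proof}
The first assertion follows from lemma \ref{examples} and proposition \ref{equivalence}. By semialgebraic triangulation, $(L,e)$ is semialgebraically homeomorphic to $(P(\R),v)$, where $P$ is a finite closed polyhedron with rational vertices and $v$ is a vertex. The same formula defines a homeomorphism from $(L(M),e)$ to $(P(M),v)$. So, for $n\ge 1$, fact \ref{transfer} gives
\[\pi_n(G)\cong\pi_n(L(M))\cong\pi_n(P(M),v)\cong\pi_n(P(\R),v)\cong\pi_n(L).\]
For $n=0$ this is a chain of bijections, since over either field the components of $P$ correspond to those of its graph of vertices and edges.
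\end{proof}

The abelian case, with which the proof in \cite{BMO} begins, is now a consequence.

\begin{corollary}
A definably connected definably compact abelian group $G$ of dimension $k$ is definably homotopy equivalent to the torus $SO(2,M)^k$. In particular $\pi_n(G)=0$ for $n\ge2$.
\end{corollary}
\begin{proof}
The compact abelian Lie group $G/G^{00}$ is connected by the case $n=0$ of theorem \ref{main}, and has dimension $k$ by \cite[theorem 8.1]{HPP}. So we may realize it as $SO(2,\R)^k$ and apply the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Achille and A.~Berarducci, {\em A Vietoris--Smale mapping theorem for the homotopy of hyperdefinable sets}, Selecta Math. 24 (2018); arXiv:1706.02094.

\bibitem{Ba} E.~Baro, {\em On the o-minimal LS-category}, Israel J. Math. 185 (2011); arXiv:0905.1391.

\bibitem{BO} E.~Baro and M.~Otero, {\em On o-minimal homotopy groups}, Q. J. Math. 61 (2010); arXiv:0810.0365.

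\bibitem{B} A.~Berarducci, {\em Cohomology of groups in o-minimal structures: acyclicity of the infinitesimal subgroup}, J. Symbolic Logic 74 (2009); arXiv:0711.2502.

\bibitem{BM} A.~Berarducci and M.~Mamino, {\em On the homotopy type of definable groups in an o-minimal structure}, J. London Math. Soc. 83 (2011); arXiv:0905.1069.

\bibitem{BMO} A.~Berarducci, M.~Mamino and M.~Otero, {\em Higher homotopy of groups definable in o-minimal structures}, Israel J. Math. 180 (2010); arXiv:0809.4940.

\bibitem{BOPP} A.~Berarducci, M.~Otero, Y.~Peterzil and A.~Pillay, {\em A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real algebraic geometry}, Springer, 1998.

\bibitem{CGS} A.~Chernikov, D.~Galvin and S.~Starchenko, {\em Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. 26 (2020); arXiv:1612.00908.

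\bibitem{CS} A.~Chernikov and S.~Starchenko, {\em Regularity lemma for distal structures}, J. Eur. Math. Soc. 20 (2018); arXiv:1507.01482.

\bibitem{vdD} L.~van den Dries, {\em Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{HPP} E.~Hrushovski, Y.~Peterzil and A.~Pillay, {\em Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008), 563--596.

\bibitem{HPP2} E.~Hrushovski, Y.~Peterzil and A.~Pillay, {\em On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011); arXiv:0811.0089.

\bibitem{HP} E.~Hrushovski and A.~Pillay, {\em On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011), 1005--1061.

\bibitem{Pe} P.~Petersen V, {\em A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990), 387--395.

\bibitem{P88} A.~Pillay, {\em On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

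\bibitem{P04} A.~Pillay, {\em Type-definability, compact Lie groups, and o-minimality}, J. Math. Logic 4 (2004), 147--162.

\bibitem{S} P.~Simon, {\em Finding generically stable measures}, J. Symbolic Logic 77 (2012), 263--278.

\end{thebibliography}

\end{document}
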